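\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\title{Two-block cycles and a linear bound on the chromatic number of strongly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge\ell\ge1$ be integers. A digraph is $C(k,\ell)$-free if it has no two internally disjoint directed paths, of lengths at least $k$ and $\ell$, with the same initial vertex and the same terminal vertex. Addario-Berry, Havet and Thomass\'e (JCT-B, 2007) asked whether such a digraph is $(k+\ell-1)$-colorable when it is strongly connected and $k+\ell\ge4$. Zheng, Lu, Wang and Chen (2026) proved this for Hamiltonian digraphs with $k+\ell\ge6$. For general strongly connected digraphs, the best known bound, due to Kim, Kim, Ma and Park (JGT, 2018), is quadratic in $k$. We prove that $\chi(D)\le4(k+\ell-1)$ for every $C(k,\ell)$-free strongly connected digraph $D$ with $k\ge2$. This settles the question of whether a linear bound exists, and is optimal up to the factor $4$. We also prove the sharp bound $k+\ell-1$ for acyclic digraphs with one source and one sink and, when $\ell\ge2$, for strongly connected digraphs in which some arc lies on every directed cycle.\\

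\noindent{\it AMS classification:} 05C15, 05C20, 05C38\\[1mm]
\noindent{\it Keywords:} Chromatic number; Strongly connected digraphs; Cycles with two blocks; Ear decompositions
\end{abstract}

\section{Introduction}

Digraphs in this paper are finite and have neither loops nor parallel arcs, but may have opposite arcs. Paths and cycles are directed unless we say otherwise, and the length $|P|$ of a path $P$ is its number of arcs. Adjacency, colorings and the chromatic number $\chi(D)$ of a digraph $D$ refer to its underlying graph. So does degeneracy: $D$ is \emph{$d$-degenerate} if every nonempty set $Y$ of vertices contains a vertex with at most $d$ neighbors in $Y$. In this case $\chi(D)\le d+1$.

Every digraph $D$ has a path on $\chi(D)$ vertices, by the theorem of Gallai \cite{Gallai} and Roy \cite{Roy}. Addario-Berry, Havet and Thomass\'e \cite{AHT} showed that, when $\chi(D)\ge4$, it also contains every oriented path on $\chi(D)$ vertices that has two blocks, a \emph{block} being a maximal directed subpath. Cycles behave differently. Gy\'arf\'as and Thomassen (see \cite{AHT}) found acyclic digraphs of arbitrarily large chromatic number with no oriented cycle with two blocks. On the other hand, Bondy \cite{Bondy} proved that a strongly connected digraph $D$ on at least two vertices has a cycle of length at least $\chi(D)$. This suggests looking for two-block cycles in strongly connected digraphs.

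We write $C(k,\ell)$ for the family of digraphs formed by two distinct internally disjoint paths, of lengths at least $k$ and $\ell$, that have the same initial vertex and the same terminal vertex. A digraph is \emph{$C(k,\ell)$-free} if none of its subdigraphs belongs to this family.

\begin{problem}[Addario-Berry, Havet and Thomass\'e \cite{AHT}]\label{prob}
Let $k+\ell\ge4$. Is $\chi(D)\le k+\ell-1$ for every $C(k,\ell)$-free strongly connected digraph $D$?
\end{problem}

Cohen, Havet, Lochet and Nisse \cite{CHLN} showed that the chromatic number of these digraphs is bounded. Their bound is $O((k+\ell)^4)$ in general and $\max\{k+1,2k-4\}$ for $\ell=1$. The general bound was then lowered to a quadratic one.

\begin{theorem}[Kim, Kim, Ma and Park \cite{KKMP}]\label{thm:kkmp}
If $k\ge\ell\ge1$ and $k\ge2$, then every $C(k,\ell)$-free strongly connected digraph $D$ satisfies
$\chi(D)\le2(2k-3)(k+2\ell-1)$.
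\end{theorem}

The same authors gave a tournament on five vertices that answers Problem~\ref{prob} negatively for $(k,\ell)=(4,1)$. They also proved the bound $k+\ell$ for Hamiltonian digraphs with $k+\ell\ge3$, which was recently made sharp.

\begin{theorem}[Zheng, Lu, Wang and Chen \cite{ZLWC}]\label{thm:ham}
If $k+\ell\ge6$, then every $C(k,\ell)$-free Hamiltonian digraph $D$ is $(k+\ell-2)$-degenerate, and so $\chi(D)\le k+\ell-1$.
\end{theorem}

Al Mniny and Ghazal \cite{AG} obtained the bound $3k$, for $k\ge\ell\ge2$, under the weaker assumption that there is a Hamiltonian path. Whether a bound $O(k+\ell)$ holds for all strongly connected digraphs is stated as an open problem in \cite{AG,AZ}. Our main result answers this question. It removes the Hamiltonian cycle from the chromatic bound of Theorem~\ref{thm:ham} at the cost of a factor $4$.

\begin{theorem}\label{thm:main}
Let $k\ge\ell\ge1$ be integers with $k\ge2$. Every $C(k,\ell)$-free strongly connected digraph $D$ satisfies
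\[
\chi(D)\le4(k+\ell-1).
\]
\end{theorem}

A strongly connected tournament on $k+\ell-1$ vertices is too small to contain a member of $C(k,\ell)$. Thus Theorem~\ref{thm:main} determines the largest possible chromatic number up to a factor $4$. It improves Theorem~\ref{thm:kkmp} for all $k\ge3$; for $\ell=1$ the bound of \cite{CHLN} remains smaller.

We do not settle Problem~\ref{prob} in full. We do reach its exact bound in a setting that needs no spanning path or cycle.

\begin{theorem}\label{thm:acyclic}
Let $k\ge\ell\ge1$ be integers with $k\ge2$. If $D$ is a $C(k,\ell)$-free acyclic digraph with exactly one source and exactly one sink, then $\chi(D)\le k+\ell-1$.
\end{theorem}

\begin{corollary}\label{cor:arc}
Let $k\ge\ell\ge2$. If $D$ is a $C(k,\ell)$-free strongly connected digraph in which some arc lies on every cycle, then $\chi(D)\le k+\ell-1$.
\end{corollary}

Both bounds are attained. For the first, take the transitive tournament on $k+\ell-1$ vertices. For the second, reverse the arc from its source to its sink.

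The proof of Theorem~\ref{thm:main} builds an ear decomposition in which long ears and layers of short ears are added alternately. The two kinds of vertices are colored from disjoint sets of colors. Separating long cycles from short ones is the strategy of \cite{KKMP}, where the two resulting bounds are multiplied; here they are added. Ear decompositions were used earlier for coloring digraphs, for example by Chen, Ma and Zang \cite{CMZ}. Our arguments about an extremal chord or arc in Sections~\ref{sec:long} and~\ref{sec:acyclic} adapt the crossing-chord argument of \cite{KKMP}.

We use the following notation. The underlying graph of $D$ is $G$. The subpath of $P$ from $x$ to $y$ is $P[x,y]$, and $P\odot Q$ denotes concatenation. For $S\subseteq V(D)$, let $N(S)$ be the set of vertices outside $S$ that have a neighbor in $S$. We call $S$ \emph{strong} if it is nonempty and $D[S]$ is strongly connected.

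For a strong set $S$, an \emph{$S$-ear} is a path or cycle $P=x_0x_1\cdots x_{t+1}$ with $t\ge1$ such that $x_0,x_{t+1}\in S$ and $x_1,\dots,x_t\notin S$. We allow $x_0=x_{t+1}$. The vertices $x_1,\dots,x_t$ are the \emph{inner vertices} of $P$. An \emph{ear decomposition} of $D$ with root $r$ is a sequence $P_1,\dots,P_m$ such that, with $S_0=\{r\}$ and $S_j=S_{j-1}\cup V(P_j)$, each $P_j$ is an $S_{j-1}$-ear and $S_m=V(D)$. The ears need not cover all arcs. Every vertex other than $r$ is an inner vertex of exactly one ear.

Section~\ref{sec:lemmas} collects the basic lemmas, including the one that deals with short ears. Section~\ref{sec:long} treats long ears, and Section~\ref{sec:acyclic} treats acyclic digraphs. Theorems~\ref{thm:main} and~\ref{thm:acyclic} and Corollary~\ref{cor:arc} are proved in Section~\ref{sec:proofs}.

\section{Some useful lemmas}\label{sec:lemmas}

The first lemma combines Lemmas 2.1 and 2.2 of \cite{ZLWC}.

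\begin{lemma}\label{lem:two}
Let $P$ be an $(x,y)$-path of length at least $k$ and let $Q$ be an $(a,b)$-path of length at least $\ell$, where $yb\in E(G)$. Then $D$ contains a member of $C(k,\ell)$ in each of the following cases.

(a) $x=a$, and this is the only common vertex of $P$ and $Q$.

(b) $P$ and $Q$ are vertex-disjoint, and $xa\in E(G)$.
\end{lemma}

\begin{proof}
Take an arc between $y$ and $b$, and append it to the path that ends at its tail. In case (b), also take an arc between $x$ and $a$, and prepend it to the path that starts at its head. The two resulting paths form a member of $C(k,\ell)$.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem:ears}
If $S$ is strong and $P$ is an $S$-ear, then $S\cup V(P)$ is strong. If $S\subseteq S'$ are strong, then $S'$ can be obtained from $S$ by successively adding the vertices of ears contained in $D[S']$.
\end{lemma}

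\begin{proof}
The first statement is immediate. If $S\ne S'$, take an arc from $S$ to some $v\in S'\setminus S$, followed by a shortest path from $v$ to $S$ in $D[S']$. This is an $S$-ear. Add its vertices to $S$ and repeat.
\end{proof}

The following lemma does not assume that $D$ is $C(k,\ell)$-free. Its coloring comes from a maximal acyclic subdigraph, as in the usual proof of the Gallai--Roy theorem.

\begin{lemma}\label{lem:short}
Let $D$ be strongly connected and let $S\ne V(D)$ be a strong set. Suppose that every $S$-ear has at most $t$ inner vertices. Then there is a set $L\subseteq V(D)\setminus S$ such that
\[
N(S)\subseteq L,\qquad S\cup L\text{ is strong},\qquad \chi(D[L])\le t.
\]
\end{lemma}

\begin{proof}
Call an acyclic subdigraph $H$ of $D-S$ \emph{admissible} if every source of $H$ has an in-neighbor in $S$ and every sink of $H$ has an out-neighbor in $S$. The subdigraph with no vertices is admissible. Choose an admissible $H$ that is maximal under inclusion, and put $L=V(H)$.

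Every path of $H$ extends to a path from a source of $H$ to a sink of $H$, and hence to an $S$-ear contained in $D[S\cup L]$. It follows that $S\cup L$ is strong and that every path of $H$ has at most $t$ vertices.

For $v\in L$, let $c(v)\in\{1,\dots,t\}$ be the largest number of vertices on a path of $H$ ending at $v$. Since $H$ is acyclic, $c$ strictly increases along its arcs. Let $(x,y)$ be an arc of $D[L]$ that is not in $H$. Adding it to $H$ creates no new source or sink, so by maximality it creates a cycle. Thus $H$ has a $(y,x)$-path, and $c(y)<c(x)$. Therefore $c$ is a proper coloring of $D[L]$.

Finally, suppose that some $v\notin S\cup L$ has an in-neighbor in $S$. Let $Q$ be a shortest path in $D$ from $v$ to $S\cup L$, and let $H'=H\cup(Q-S)$. No arc of $H'$ goes from $L$ to a new vertex, so $H'$ is acyclic. Its only new source is $v$. It has a new sink only if $Q$ ends in $S$, and that sink then has an out-neighbor in $S$. So $H'$ is admissible, contrary to the maximality of $H$. The case in which $v$ has an out-neighbor in $S$ is symmetric, using a shortest path from $S\cup L$ to $v$. Hence $N(S)\subseteq L$.
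\end{proof}

\section{Long ears and degeneracy}\label{sec:long}

Fix an ear decomposition $P_1,\dots,P_m$ of $D$ with root $r$, and let $S_0,\dots,S_m$ be the corresponding strong sets. An inner vertex $x_i$ of one of its ears $x_0x_1\cdots x_{t+1}$ is \emph{late} if $i\ge k$, and \emph{early} if $t+1-i\ge k$. A vertex may be both or neither.

\begin{theorem}\label{thm:late}
Let $k\ge\ell\ge1$ and let $D$ be $C(k,\ell)$-free. For every ear decomposition of $D$, the late vertices induce a $2\ell$-degenerate subdigraph, and so do the early vertices.
\end{theorem}

For $v\ne r$, let $v^+$ and $v^-$ be the successor and the predecessor of $v$ on the ear of which it is an inner vertex. Starting from an inner vertex of $P_j$, the sequence $v,v^+,v^{++},\dots$ runs along $P_j$ until it enters $S_{j-1}$. By induction on $j$, it traces a path $R^+(v)$ from $v$ to $r$. Similarly, the predecessors trace a path $R^-(v)$ from $r$ to $v$. For $v=r$, both paths consist of $r$ alone. If $v\in S_j$, then both paths lie in $D[S_j]$.

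We first show that the late part of an ear has few late neighbors on all previous ears together.

\begin{lemma}\label{lem:older}
Let $k\ge\ell\ge1$ and let $D$ be $C(k,\ell)$-free. For each $j$, at most $\ell$ late vertices in $S_{j-1}$ are adjacent to a late inner vertex of $P_j$.
\end{lemma}

\begin{proof}
Let $P_j=x_0x_1\cdots x_{t+1}$ and $R=R^+(x_0)$. Let $z\in S_{j-1}$ be a late vertex adjacent to $x_i$, where $k\le i\le t$. We show that $z$ is among the first $\ell$ vertices of $R$. This is clear if $z=x_0$, so assume that $z\ne x_0$.

The path $x_0x_1\cdots x_i$ has length at least $k$ and meets $S_{j-1}$ only in $x_0$. By Lemma~\ref{lem:two}(a),
\begin{equation}\label{eq:short}
\text{every $(x_0,z)$-path in $D[S_{j-1}]$ has length at most $\ell-1$.}
\end{equation}
It therefore suffices to prove that $z\in V(R)$.

Suppose not, and put $R'=R^-(z)$. Since $z$ is late, $R'$ ends with a segment $z_0z_1\cdots z_h$ of the ear of which $z$ is an inner vertex, where $z_h=z$, $h\ge k$, and $z_1,\dots,z_h$ are inner vertices of that ear. None of $z_1,\dots,z_h$ lies on $R$, since otherwise $R$ would follow their successors and reach $z$.

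Both $R$ and $R'$ contain $r$. Let $w$ be the last vertex of $R'$ that lies on $R$. Then $R[x_0,w]\odot R'[w,z]$ is an $(x_0,z)$-path in $D[S_{j-1}]$ containing $z_0z_1\cdots z_h$. Its length is at least $k\ge\ell$, which contradicts \eqref{eq:short}.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:late}]
Reversing all arcs preserves $C(k,\ell)$-freeness and ear decompositions, and it exchanges early and late vertices. So we need only consider late vertices.

Let $Y$ be a nonempty set of late vertices. We must find a vertex of $Y$ with at most $2\ell$ neighbors in $Y$. Choose $j$ maximum such that $P=P_j$ has an inner vertex in $Y$. Let $x_0$ be the initial vertex of $P$, and let $y_1,\dots,y_n$ be its inner vertices that belong to $Y$, in their order along $P$. Then
\[
Y\subseteq S_{j-1}\cup\{y_1,\dots,y_n\}.
\]

\medskip
\noindent\textbf{Case 1.} There is no edge $y_py_q$ with $q-p\ge\ell+1$.

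The vertex $y_1$ has at most $\ell$ neighbors among $y_2,\dots,y_n$. By Lemma~\ref{lem:older}, it has at most $\ell$ neighbors in $Y\cap S_{j-1}$. So $y_1$ is the required vertex.

\medskip
\noindent\textbf{Case 2.} There is an edge $y_py_q$ with $q-p\ge\ell+1$.

Choose such an edge with $q$ minimum and, subject to this, with $p$ maximum. Put $u=y_{p+1}$. The path $P[u,y_q]$ has length at least $q-p-1\ge\ell$.

Suppose that $u$ has a neighbor $w\in S_{j-1}\cup\{y_{q+1},\dots,y_n\}$. We build a path $Q$ from $w$ to $y_p$ as follows. If $w\notin S_{j-1}$, first follow $P$ from $w$ to its terminal vertex. Then go to $x_0$ inside the strongly connected digraph $D[S_{j-1}]$, and finally follow $P$ from $x_0$ to $y_p$. Since $y_p$ is late, $|Q|\ge k$. The paths $Q$ and $P[u,y_q]$ are vertex-disjoint, their initial vertices $w$ and $u$ are adjacent, and so are their terminal vertices $y_p$ and $y_q$. By Lemma~\ref{lem:two}(b), $D$ contains a member of $C(k,\ell)$, a contradiction.

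Thus every neighbor of $u$ in $Y$ is some $y_i$ with $i\le q$. Note that $p+1<q$. If $i<q$, then $|i-(p+1)|\le\ell$ by the minimality of $q$. If $i=q$, the same inequality follows from the maximality of $p$. Hence $u$ has at most $2\ell$ neighbors in $Y$.
\end{proof}

\section{Layerings of acyclic digraphs}\label{sec:acyclic}

In this section, $k\ge2$ and $D$ is a $C(k,\ell)$-free acyclic digraph with a unique source $s$ and a unique sink $t$. Every path of $D$ extends to an $(s,t)$-path, and every concatenation of paths is a path. Write $u\prec v$ if $u\ne v$ and $D$ has a $(u,v)$-path.

Such a digraph can have arbitrarily large degeneracy. We therefore remove a whole independent set at a time, and control the number of colors on its neighborhood. Removed vertices stay in $D$ and may still be used by paths.

For $U\subseteq V(D)$, the \emph{$U$-weight} of a path of $D$ is the number of its vertices in $U$. Let $n(U)$ be the maximum $U$-weight of a path. A \emph{layering} of $U$ is a map $h:U\to\{1,\dots,n(U)\}$ such that $h(u)<h(v)$ whenever $u,v\in U$ and $u\prec v$. For $v\in U$, define
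\begin{align*}
f_U(v)&=\text{the maximum $U$-weight of a path ending at $v$},\\
g_U(v)&=n(U)+1-\bigl(\text{the maximum $U$-weight of a path starting at $v$}\bigr).
\end{align*}
Both $f_U$ and $g_U$ are layerings, and every layering $h$ of $U$ satisfies
\begin{equation}\label{eq:range}
f_U(v)\le h(v)\le g_U(v)\qquad\text{for all }v\in U.
\end{equation}

\begin{lemma}\label{lem:cross}
Let $(x,y)$ and $(u,w)$ be arcs of $D[U]$, and put $j=g_U(y)$. If $f_U(x)\le j-k$ and $f_U(u)=g_U(u)=j-1$, then $g_U(w)\le j+\ell-2$.
\end{lemma}

\begin{proof}
Write $n,f,g$ for $n(U),f_U,g_U$, and suppose that $g(w)\ge j+\ell-1$. Choose an $(s,u)$-path $P$ of $U$-weight $j-1$ and a $(y,t)$-path $Q$ of $U$-weight $n+1-j$. Also choose any $(s,x)$-path $P'$ and any $(w,t)$-path $Q'$.

We have $g(x),g(u)\le j-1$ and $g(y),g(w)\ge j$. So there is no path, not even one of length zero, from $\{y,w\}$ to $\{x,u\}$. Consequently $P\cup P'$ and $Q\cup Q'$ are vertex-disjoint. Let $a$ be the last vertex of $P'$ that lies on $P$, and let $b$ be the first vertex of $Q'$ that lies on $Q$. Then
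\[
R_1=P[a,u]\odot(u,w)\odot Q'[w,b]\quad\text{and}\quad R_2=P'[a,x]\odot(x,y)\odot Q[y,b]
\]
are internally disjoint $(a,b)$-paths.

The path $P[s,a]$ extends to a path ending at $x$, so its $U$-weight is at most $f(x)\le j-k$. Hence $P[a,u]$ has at least $k-1$ vertices other than $a$, and $|R_1|\ge k$. Likewise $Q[b,t]$ extends to a path starting at $w$, so its $U$-weight is at most $n+1-g(w)\le n+2-j-\ell$. Hence $Q[y,b]$ has at least $\ell-1$ vertices other than $b$, and $|R_2|\ge\ell$. Since $k\ge2$, the path $R_1$ has an internal vertex and differs from $R_2$. The two paths form a member of $C(k,\ell)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:layer}
Every set $U\subseteq V(D)$ has a layering $h$ and a proper coloring of $D[U]$ with colors from $\{1,\dots,k+\ell-1\}$ such that vertices with the same value of $h$ have the same color.
\end{theorem}

\begin{proof}
We use induction on $|U|$, and write $n,f,g$ for $n(U),f_U,g_U$. Call an arc $(x,y)$ of $D[U]$ \emph{long} if $g(y)-f(x)\ge k$. If no arc is long, then $1\le f(y)-f(x)\le k-1$ for every arc $(x,y)$ of $D[U]$. In this case take $h=f$ and color each vertex by the residue of $f$ modulo $k$.

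Otherwise, choose a long arc $(x,y)$ with $j=g(y)$ minimum. Then $k+1\le j\le n$. Put
\[
I=\{u\in U: f(u)=g(u)=j-1\}\quad\text{and}\quad U'=U\setminus I.
\]
No path contains two vertices of $I$, so $I$ is independent. On every path of $U$-weight $n$, the $(j-1)$-th vertex in $U$ belongs to $I$. Thus $I\ne\emptyset$ and $n(U')=n-1$. By induction, $U'$ has a layering $h'$ and a coloring as in the statement.

\begin{claim}\label{cl:order}
Let $u\in I$ and $v\in U'$. If $v\prec u$, then $h'(v)\le j-2$. If $u\prec v$, then $h'(v)\ge j-1$.
\end{claim}

Indeed, some path starting at $u$ has $U$-weight $n+2-j$, and $u$ is its only vertex in $I$. If $v\prec u$, it extends to a path starting at $v$ of $U'$-weight at least $n+2-j$, so $g_{U'}(v)\le j-2$. Similarly, if $u\prec v$, a path of $U$-weight $j-1$ ending at $u$ extends to a path ending at $v$ of $U'$-weight at least $j-1$. Claim~\ref{cl:order} now follows from \eqref{eq:range}.

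\begin{claim}\label{cl:window}
If $v\in U'$ is adjacent to some $u\in I$, then $j-k\le h'(v)\le j+\ell-3$.
\end{claim}

Suppose first that $(v,u)$ is an arc. Since $g(u)<j$, this arc is not long, so $f(v)\ge j-k$. A path ending at $v$ avoids $I$, because it extends to $u$. Therefore $h'(v)\ge f_{U'}(v)=f(v)\ge j-k$, while $h'(v)\le j-2$ by Claim~\ref{cl:order}.

Suppose next that $(u,v)$ is an arc. Lemma~\ref{lem:cross} gives $g(v)\le j+\ell-2$. A path starting at $v$ avoids $I$, so $h'(v)\le g_{U'}(v)=g(v)-1\le j+\ell-3$. Also $h'(v)\ge j-1$ by Claim~\ref{cl:order}. This proves Claim~\ref{cl:window}.

\medskip
By Claim~\ref{cl:window}, $h'$ takes at most $k+\ell-2$ values on the neighbors of $I$ in $U'$. So one of the $k+\ell-1$ colors appears on none of these neighbors, and we give it to all of $I$. Define
\[
h(v)=\begin{cases}
h'(v)&\text{if $v\in U'$ and $h'(v)\le j-2$},\\
j-1&\text{if $v\in I$},\\
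h'(v)+1&\text{if $v\in U'$ and $h'(v)\ge j-1$}.
\end{cases}
\]
By Claim~\ref{cl:order}, $h$ is a layering of $U$, and vertices with the same value of $h$ have the same color.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:acyclic}}\label{sec:proofs}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
Call an ear \emph{long} if it has at least $2k-2$ inner vertices. Every inner vertex $x_i$ of a long ear $x_0x_1\cdots x_{t+1}$ is late or early, since $i+(t+1-i)\ge2k-1$.

Choose a vertex $r$ and put $L_0=\{r\}$. We construct an ear decomposition with root $r$ in rounds, keeping a strong set $S$ that is initially $\{r\}$. Round $i\ge1$ has two steps, and we stop as soon as $S=V(D)$.

\begin{enumerate}
\item[(1)] As long as there is a long $S$-ear, append it to the decomposition and add its inner vertices to $S$. Let $T_i$ be the set $S$ at the end of this step.
\item[(2)] Now every $T_i$-ear has at most $2k-3$ inner vertices. By Lemma~\ref{lem:short}, there is a set $L_i$, disjoint from $T_i$, such that $N(T_i)\subseteq L_i$, the set $T_i\cup L_i$ is strong, and $\chi(D[L_i])\le2k-3$. Using Lemma~\ref{lem:ears}, append ears whose inner vertices are exactly the vertices of $L_i$, and put $S=T_i\cup L_i$.
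\end{enumerate}

In step (2) we have $N(T_i)\ne\emptyset$, so the construction terminates. Let $X$ be the set of vertices added in step (1) over all rounds. The sets $X,L_0,L_1,\dots$ partition $V(D)$.

Every vertex of $X$ is late or early in the resulting ear decomposition. By Theorem~\ref{thm:late},
\[
\chi(D[X])\le2(2\ell+1).
\]

Suppose that $L_i$ and $L_j$ are defined and $j\ge i+2$. Since $L_i\subseteq T_{i+1}$, every neighbor of $L_i$ lies in $T_{i+1}\cup L_{i+1}$, which is disjoint from $L_j$. Hence there is no edge between $L_i$ and $L_j$. So $2k-3$ colors suffice for the union of the sets $L_i$ with $i$ even; this includes $L_0$, as $2k-3\ge1$. Another $2k-3$ colors suffice for the union of those with $i$ odd. Altogether,
\[
\chi(D)\le2(2k-3)+2(2\ell+1)=4(k+\ell-1).\qedhere
\]
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:acyclic}]
Apply Theorem~\ref{thm:layer} with $U=V(D)$.
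\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:arc}]
Let $(t,s)$ be an arc that lies on every cycle of $D$. Then $D-(t,s)$ is acyclic. No path starting at $s$ or ending at $t$ uses $(t,s)$, so in $D-(t,s)$ every vertex is reachable from $s$ and can reach $t$. Thus $s$ is its only source and $t$ is its only sink.

Obtain $D'$ from $D-(t,s)$ by adding the arc $(s,t)$ if it is absent. Then $D'$ is acyclic, has the same source and sink, and has the same underlying graph as $D$. The only path of $D'$ containing $(s,t)$ has length $1<\ell$, so $D'$ is $C(k,\ell)$-free. Theorem~\ref{thm:acyclic} gives $\chi(D)=\chi(D')\le k+\ell-1$.
\end{proof}

\section{Concluding Remark}

For $k+\ell\ge6$, the largest chromatic number of a $C(k,\ell)$-free strongly connected digraph lies between $k+\ell-1$ and $4(k+\ell-1)$. Problem~\ref{prob} asks whether the lower bound is the true value, and this remains open.

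Both of our theorems use reachability in two directions, and this cannot be avoided. Al Mniny and Ghazal \cite{AG} conjectured that a spanning out-tree already gives the bound $4k^2$. In fact, there are $C(2,2)$-free acyclic digraphs with one source and arbitrarily large chromatic number. The construction below follows the idea of Burling's graphs \cite{Burling}, viewed through on-line coloring as in Krawczyk and Walczak \cite{KW}.

We grow a rooted tree of depth $d$. Each vertex $v$ carries a list $\sigma(v)$ of vertices on the tree path from the root to $v$, in their order on that path and ending with $v$. The list of the root consists of the root alone. If $v$ has depth less than $d$ and $\sigma(v)=(u_1,\dots,u_p)$, then for each $1\le i\le p$ we give $v$ a child $w$ with in-neighbors $u_i,\dots,u_p$, and set $\sigma(w)=(u_1,\dots,u_i,w)$. Call the resulting digraph $B_d$. It is acyclic, it contains the tree as a spanning out-tree, and each of its arcs goes from a vertex to a descendant.

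If $(a,c)$ is an arc, then no vertex strictly between $a$ and $c$ in the tree appears in the list of $c$ or of a descendant of $c$. Thus no such vertex has an out-neighbor that is a proper descendant of $c$. Suppose now that there are two internally disjoint $(a,z)$-paths of length at least $2$. All their vertices lie on the tree path from $a$ to $z$. Let $b$ and $c$ be their second vertices, with $b$ before $c$. The path through $b$ avoids $c$, so it has an arc from a vertex strictly between $a$ and $c$ to a proper descendant of $c$. This is impossible, and hence $B_d$ is $C(2,2)$-free.

Fix a proper coloring of $B_d$. We claim that every vertex $v$ of depth at most $d-(2^q-1)$ has a descendant, at most $2^q-1$ levels below it, whose list is $\sigma(v)$ followed by a list containing at least $q$ colors. For $q=1$, take the child with $i=p$. To pass from $q$ to $q+1$, apply the claim twice in succession, reaching a vertex whose list is $\sigma(v)$ followed by lists $A$ and $A'$. We are done unless $A$ and $A'$ carry the same set of exactly $q$ colors. In that case, take the child whose in-neighbors are the entries of $A'$. It has a color outside this set, and its list still begins with $\sigma(v)$ and $A$. This proves the claim, and so $\chi(B_{2^q-1})\ge q$ for every $q\ge1$.

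\end{document}
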